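\documentclass[11pt, reqno]{amsart}
\usepackage{amssymb}
\usepackage{enumitem}

\numberwithin{equation}{section}

\newtheorem*{claim}{Claim}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\e{\varepsilon}
\def\R{\mathbb{R}}
\def\cH{\mathcal{H}}
\def\cL{\mathcal{L}}
\def\pa{\partial}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Harmonic functions under spectral Ricci curvature condition]{Failure of the Liouville and finite dimensionality theorems under spectral Ricci curvature condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Denote by $\rho$ the lowest Ricci eigenvalue of a complete manifold $(M^n,g)$. The Ricci curvature is nonnegative in the spectral sense if $-\gamma\Delta+\rho\ge0$. For $\gamma<\frac4{n-1}$ this condition is known to imply the splitting theorem for manifolds with two ends. We prove that in every dimension $n\ge4$, neither Yau's Liouville theorem nor the finite dimensionality theorem of Colding and Minicozzi holds throughout that range. For each $\gamma>\frac2{n-2}$ we construct such a metric on $\R^n$ whose harmonic functions of a fixed polynomial growth rate form an infinite dimensional space. For $\gamma>\frac{2(\sqrt5-1)}{n-2}$, this space can be made to contain uncountably many linearly independent positive functions.
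\end{abstract}
\maketitle

\section{Introduction}

Consider a complete noncompact Riemannian manifold $(M^n,g)$ with a base point $O$. When $Ric\ge0$, two theorems govern its harmonic functions. The first is the Liouville theorem of Yau \cite{Ya1}:
\be\label{liouville}
\text{every positive harmonic function on $M$ is constant.}
\ee
The second concerns the space $\cH_d(M)$ of harmonic functions $v$ with $|v|\le C_v(1+\dist(O,\cdot))^d$. Yau \cite{Ya2} conjectured, and Colding-Minicozzi \cite{CM} proved, that
\be\label{finite}
\dim\cH_d(M)<\infty,\quad\forall d\ge0.
\ee

Both results have been extended in many directions; see for instance \cite{CY}, \cite{LiP} and, for the Bakry-\'Emery Ricci curvature, \cite{LiX}. Recent examples \cite{OA} with $Ric\ge0$ show that $\dim\cH_d(M)$, although finite, can exceed its Euclidean value for an integer $d$.

In the last few years much attention has gone to a weaker curvature condition. Let $\rho(x)$ be the lowest eigenvalue of $Ric$ at $x$, and let $\gamma>0$. One says that the Ricci curvature is nonnegative in the spectral sense if
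\be\label{spectral}
\int_M\left(\gamma|\nabla\phi|^2+\rho\,\phi^2\right)dV\ge0,\quad\forall\phi\in C_0^\infty(M).
\ee
This is the setting of the work of Li-Wang \cite{LW} on weighted Poincar\'e inequalities, and it occurs naturally on stable minimal hypersurfaces. Antonelli-Pozzetta-Xu \cite{APX} and Catino-Mari-Mastrolia-Roncoroni \cite{CMMR} proved that if \eqref{spectral} holds with
\be\label{range}
\gamma<\frac4{n-1},
\ee
then $M$ either has one end or splits isometrically, and that this range is sharp. The same constant appears in the spectral Bonnet-Myers theorem (see \cite{SY}, \cite{AX}). Further developments can be found in \cite{ALS} and \cite{Ca}. Hyperbolic space, where \eqref{liouville} and \eqref{finite} both fail, satisfies \eqref{spectral} exactly when $\gamma\ge\frac4{n-1}$. This raises the question whether \eqref{liouville} and \eqref{finite} hold in the whole range \eqref{range}.

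However, the available results cover only a part of this range. Suppose that $\gamma<\frac1{n-2}$, and that $u$ is a smooth positive function with $\gamma\Delta u\le\rho u$. By Carron-Mondello-Tewodrose \cite{CMT} and \cite{CMMR}, the weighted manifold $(M,u^{2\gamma}g,u^{2\gamma}dV)$ is complete and has nonnegative Bakry-\'Emery Ricci curvature of some finite dimension. It has the same harmonic functions as $(M,g)$. Hence \eqref{liouville} holds, and so does \eqref{finite} if growth is measured in the new metric. We have not found an answer for the full range \eqref{range} in the literature.

Here we answer the question in the negative, for both theorems and in every dimension $n\ge4$.

\begin{theorem}\label{main thm}
Let $n\ge4$.
\begin{enumerate}[label=(\alph*)]
\item For any $\gamma>\frac2{n-2}$, there exist a complete smooth metric $g$ of polynomial volume growth on $M=\R^n$, a smooth function $u>0$ and a number $d>0$ such that
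\be\label{gauge}
Ric>\gamma\frac{\Delta u}{u}\,g\quad\text{on }M,
\ee
and $\dim\cH_d(M)=\infty$.
\item For any $\gamma>\frac{2(\sqrt5-1)}{n-2}$, one can choose $g$, $u$ and $d$ as in (a) so that $\cH_d(M)$ contains uncountably many linearly independent positive functions.
\end{enumerate}
\end{theorem}

Note that \eqref{gauge} implies \eqref{spectral}, because it bounds the integral there from below by $\gamma\int u^2|\nabla(\phi/u)|^2$. Also,
\[
\frac2{n-2}<\frac{2(\sqrt5-1)}{n-2}<\frac4{n-1},\quad\forall n\ge4.
\]
So there are values of $\gamma$ for which the splitting theorem holds while \eqref{liouville} and \eqref{finite} are false. For large $n$, the constant in (a) is about half of the one given by hyperbolic space.

In the proof, the negative Ricci curvature is absorbed by an auxiliary function $f$ satisfying an inequality with a quadratic gradient term, which becomes linear for a power of $e^f$. This device was used for Li-Yau bounds by Zhang-Zhu \cite{ZZ}, whose function $J$ corresponds to $e^{-2f}$, and for conformal changes in \cite{SY} and \cite{CMT}. We construct $f$ and the metric together. The constant $\frac2{n-2}$ comes from the local model
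\[
ds^2+s^2dx^2+\e^2s^4g_{S^{n-2}},\qquad u=s^{2-n}.
\]
Its Ricci curvature in the $(s,x)$ directions is $-2(n-2)s^{-2}$, whereas $\Delta u/u=-(n-2)^2s^{-2}$. Since $x$ may range over a long interval, we can build cones with arbitrarily many eigenvalues below a fixed bound on the cross section. Letting the cross section lengthen slowly gives (a). For (b), we let it lengthen at a linear rate and use explicit barriers.

Several ingredients are adapted from earlier work. Small round fibers are a standard source of positive Ricci curvature (see \cite{ShY}). The way we close up the manifold is modelled on the doubling construction of Gromov-Lawson \cite{GL}. Slowly varying cross sections go back to Perelman \cite{Pe} and Colding-Naber \cite{CN}, and the three circles argument in (a) follows Ding \cite{Di} and Xu \cite{Xu}.

Finally, we do not claim that the two constants in Theorem \ref{main thm} are optimal, and the case $n=3$ is not treated (see Remark \ref{rmk}).

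\section{Proof of the main theorem}

Throughout, we write
\[
N=n-2\ge2,\qquad \gamma=\frac{2k}{N},\qquad k=1+\kappa.
\]
With $u=e^{f/\gamma}$, inequality \eqref{gauge} reads
\be\label{goal}
Ric>\left(\Delta f+\gamma^{-1}|\nabla f|^2\right)g.
\ee
This becomes weaker as $\gamma$ increases, so we may assume $0<\kappa<1$. In part (b) we have in addition $\kappa>\sqrt5-2$.

Points of $\R^2$ are denoted by $z=(\tau,\sigma)$. The symbols $D$, $D^2$, $\Delta_0$ and the dot stand for the Euclidean gradient, Hessian, Laplacian and inner product. Given smooth functions $t,\ell,f$ on $\R^2$, put $\cL=\Delta_0+N\,D\ell\cdot D$ and
\be\label{defP}
\begin{aligned}
P={}&-D^2\ell-D\ell\otimes D\ell+Dt\otimes D\ell+D\ell\otimes Dt\\
&-\left[\frac1N\Delta_0(t+f)+D\ell\cdot D(t+f)+\frac1{2k}|Df|^2\right]I.
\end{aligned}
\ee
Consider a warped product $e^{2t}|dz|^2+\e^2e^{2\ell}g_F$ with an $N$-dimensional fiber $F$. Its Laplacian on functions of $z$ is $e^{-2t}\cL$. The horizontal part of its Ricci tensor is $-(\Delta_0t)I-Ne^{-\ell}\nabla^2e^\ell$, where the Hessian on the base is
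\be\label{hess}
\nabla^2h=D^2h-Dt\otimes Dh-Dh\otimes Dt+(Dt\cdot Dh)I.
\ee
Thus $NP$ is the horizontal part of $Ric-(\Delta f+\gamma^{-1}|\nabla f|^2)g$.

Let $P_1$ be obtained from $P$ by dropping the two terms with second derivatives, and set $Q=2t-\ell$. If $Df=-kD\ell$, then
\[
P_1=\frac12\big[DQ\otimes D\ell+D\ell\otimes DQ-(DQ\cdot D\ell)I\big]+\frac\kappa2|D\ell|^2I.
\]
The matrix in brackets has eigenvalues $\pm|DQ||D\ell|$. Therefore
\be\label{criterion}
P_1>0\quad\text{if}\quad Df=-kD\ell\ \text{ and }\ |DQ|<\kappa|D\ell|.
\ee

The construction rests on two lemmas. The first provides functions with $P>0$. Fix $0<\kappa_0<\kappa$, and let
\[
a=\frac{1+\kappa_0}2,\qquad R_0=(\kappa^2-\kappa_0^2)^{-1/2},\qquad R>R_0.
\]
Choose a smooth odd function $\vartheta(\sigma)$ with $0\le\vartheta'\le1$, such that $\vartheta(\sigma)=\sigma$ on $[0,\arctan R_0]$ and $\vartheta=\arctan R$ on $[2,\infty)$. Define
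\[
r=-\tan\vartheta,\qquad\theta=1-\vartheta',\qquad W=\int_0^\sigma r,\qquad T=a\int_0^\sigma\theta r,
\]
and
\be\label{data}
\ell=\tau+W,\qquad t=\tau+T,\qquad f=-k\tau-(k-a)W-T.
\ee

\begin{lemma}\label{lem plane}
The functions \eqref{data} have bounded first and second derivatives. For some $c>0$ they satisfy
\be\label{basic}
P\ge cI,\qquad\ell\le t,\qquad t\ge\tau-aR|\sigma|,\qquad D(t+f)=(-\kappa,-(k-a)r)
\ee
on $\R^2$. For $\sigma\ge2$ we have
\be\label{outer}
D\ell=(1,-R),\qquad DQ=(1,-\kappa_0R),\qquad Df=-kD\ell.
\ee
\end{lemma}

\begin{proof}
Since $|r|\le R$, $r\sigma\le0$ and $0\le a\theta<1$, only the bound on $P$ needs a proof. We have $r'=-(1-\theta)(1+r^2)$, and \eqref{defP} gives
\[
\begin{aligned}
P_{\tau\tau}&=\frac k2+(k-a)\left[r^2-\frac{(1-\theta)(1+r^2)}N\right]-\frac{(k-a+a\theta)^2r^2}{2k},\\
P_{\sigma\sigma}&=P_{\tau\tau}+\theta(\kappa_0r^2-1),\qquad P_{\tau\sigma}=a\theta r.
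\end{aligned}
\]
Regard this as a matrix $P(r,\theta)$ depending on two independent variables. It is concave in $\theta$. At $\theta=0$ it is a multiple of $I$, and $N\ge2$ yields
\[
P_{\tau\tau}(r,0)\ge\frac a2+\frac{a(k-a)}{2k}r^2>0.
\]
At $\theta=1$ it is the matrix $P_1$ associated with $D\ell=(1,r)$, $DQ=(1,\kappa_0r)$ and $Df=-kD\ell$. By \eqref{criterion}, $P(r,1)>0$ for $|r|\ge R_0$.

At each $\sigma$ either $\theta=0$ or $|r|\ge R_0$. So $P>0$ everywhere, by concavity. The bound is uniform because $P$ depends only on $\sigma$ and is constant on each of the sets $\{\pm\sigma\ge2\}$.
\end{proof}

The second lemma produces a metric on $\R^n$ by shrinking the fiber $S^N$ to a point along a convex curve. Let $L:\R\to\R$ be a smooth, concave, increasing bijection with $L(0)=0$, and put
\[
\psi=\sqrt{1+\sigma^2}-L(\tau),\qquad\Omega=\{\psi\le0\},\qquad\Omega'=\{-1\le\psi\le0\}.
\]
The function $\psi$ is convex, and $\tau>0$ on $\Omega$. For $A>0$, let $\chi$ be the smooth convex function with
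\[
\chi=0\ \text{ on }(-\infty,-1],\qquad\chi'(s)=c_A\,e^{As-1/(1+s)}\ \text{ for }s>-1,
\]
where $c_A$ is chosen so that $\chi(0)=1$. Note that $\chi''\ge A\chi'$. Define
\be\label{defM}
M=\left\{(z,\xi)\in\R^2\times\R^{N+1}:\ \Phi:=\chi(\psi(z))+|\xi|^2=1\right\},
\ee
and let $g$ be the metric induced on $M$ by
\[
\bar g=e^{2t}|dz|^2+\e^2e^{2\ell}|d\xi|^2.
\]
The set $M$ lies over $\Omega$, and we regard functions of $z$ as functions on $M$. Over $\{\psi<-1\}$, the metric $g$ is the warped product above with $F=S^N$.

\begin{lemma}\label{lem close}
Let $t,\ell,f$ be smooth functions on $\R^2$. Suppose that the first and second derivatives of $t,\ell,f,\psi$ are bounded by $C_0$ on $\Omega$, and that for some $c_0>0$,
\be\label{hyp}
P\ge c_0I\ \text{ and }\ \ell\le t\ \text{ on }\Omega,\qquad D(t+f)\cdot D\psi\ge c_0\ \text{ on }\Omega'.
\ee
Then there are $A,\e>0$, depending only on $n,\gamma,c_0,C_0$, such that the following hold.
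\begin{enumerate}[label=(\roman*)]
\item $M$ is diffeomorphic to $\R^n$, and \eqref{goal} holds on $M$.
\item Let $V>0$ be smooth on a relatively open subset $\mathcal O$ of $\Omega$. If $\cL V\le0$ and $|DV|+|D^2V|\le C_0V$ on $\mathcal O$, and $DV\cdot D\psi\ge c_0V$ on $\mathcal O\cap\Omega'$, then $\Delta_gV\le0$ over $\mathcal O$.
\item If $t\ge c_1\tau-C_1$ on $\Omega$ for some $c_1>0$, then $g$ is complete, has polynomial volume growth, and $e^{c_1\tau}\le C(1+\dist(O,\cdot))$.
\end{enumerate}
\end{lemma}

\begin{proof}
Where $\xi=0$ on $M$ we have $\psi=0$, and $D\psi\ne0$ there by \eqref{hyp}. Hence $1$ is a regular value of $\Phi$. The convex body $\{\Phi\le1\}$ is unbounded and contains no line, so its boundary $M$ is diffeomorphic to $\R^n$.

Fix a point of $M$. Subtracting the same constant from $t$ and $\ell$ only rescales the metrics, so we may assume that $t=0$ at this point. Then
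\[
\Lambda:=2\e^{-2}e^{-2\ell}\ge2\e^{-2}.
\]
The curvature tensor $\bar R$ of $\bar g$ is bounded at this point independently of $\e$, since the fiber $\R^{N+1}$ is flat. Write $v=v_H+v_V$ for the horizontal and vertical parts of a vector. For a function $h$ of $z$, the warped product formulas give
\be\label{ambient hess}
\begin{aligned}
\bar\nabla^2h(v,v)&=\nabla^2h(v_H,v_H)+(D\ell\cdot Dh)|v_V|^2,\\
\bar\nabla^2|\xi|^2(v,v)&=\Lambda|v_V|^2-2\,d\ell(v)\,d|\xi|^2(v).
\end{aligned}
\ee
Let $S$ be the restriction of $\bar\nabla^2\Phi$ to $TM$. On $TM$ we have $d|\xi|^2=-\chi'd\psi$. Hence, by \eqref{hess} and \eqref{ambient hess},
\be\label{eqS}
\begin{aligned}
S(v,v)={}&(\Lambda+\chi'D\ell\cdot D\psi)|v_V|^2+\chi''d\psi(v)^2\\
&+\chi'\left[D^2\psi(v_H,v_H)+2\,d(\ell-t)(v)\,d\psi(v)+(Dt\cdot D\psi)|v_H|^2\right].
\end{aligned}
\ee
Put $G=|\bar\nabla\Phi|^2=\chi'^2|D\psi|^2+2\Lambda|\xi|^2$, and let $\nu=G^{-1/2}\bar\nabla\Phi$ be the unit normal. The second fundamental form of $M$ is $G^{-1/2}S$, so
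\be\label{laplace}
\Delta_gh=\bar\Delta h-\bar\nabla^2h(\nu,\nu)-G^{-1}(\tr S)\,\chi'Dh\cdot D\psi.
\ee
Let $v$ be a unit tangent vector of $M$. The Gauss equation and \eqref{laplace} imply
\[
Ric(v,v)-\Delta_gf-\gamma^{-1}|\nabla f|^2\ge I_1+I_2,
\]
where
\[
\begin{aligned}
I_1&=\overline{Ric}(v,v)-\bar R(\nu,v,v,\nu)-\bar\Delta f+\bar\nabla^2f(\nu,\nu)-\gamma^{-1}|Df|^2,\\
I_2&=G^{-1}\left[(\tr S)B-|Sv|^2\right],\qquad B=S(v,v)+\chi'Df\cdot D\psi.
\end{aligned}
\]
The term $I_1$ is a polynomial in $(\nu,v)$ with bounded coefficients. It equals $NP(v,v)$ when $\nu$ is a vertical unit vector and $v$ is a horizontal one. Therefore
\be\label{I1}
I_1\ge Nc_0-C(|\nu_H|+|v_V|).
\ee

To estimate $I_2$, fix $A$ so large that
\[
2|d(\ell-t)(v)\,d\psi(v)|\le\frac{c_0}2|v_H|^2+\frac A2d\psi(v)^2.
\]
From now on $c$ and $C$ may depend on $A$, but not on $\e$. In particular $\chi',\chi''\le C$ on $M$. Using $D^2\psi\ge0$, $\chi''\ge A\chi'$, \eqref{hyp} and $|v_H|^2=1-|v_V|^2$, we get from \eqref{eqS} that
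\be\label{eqB}
B\ge(\Lambda-C)|v_V|^2+\frac12\chi''d\psi(v)^2+\frac{c_0}2\chi'.
\ee
Formula \eqref{eqS} also gives $|Sv|\le\Lambda|v_V|+C\chi''|d\psi(v)|+C\chi'$. Thus, for small $\e$,
\[
|Sv|^2\le\frac54\Lambda^2|v_V|^2+C\chi''d\psi(v)^2+C\chi'\le\frac32\Lambda B.
\]
The tangent space of $M$ contains a vertical subspace of dimension $N\ge2$, so $\tr S\ge N\Lambda-C\ge\frac74\Lambda$. Moreover, $G\le3\Lambda$ and $|\nu_H|^2=\chi'^2|D\psi|^2/G\le C\chi'/G$. Together with \eqref{eqB}, these bounds show that
\[
I_2\ge\frac{\Lambda B}{4G}\ge c\Lambda\left(|v_V|^2+|\nu_H|^2\right).
\]
Adding \eqref{I1}, we obtain $I_1+I_2\ge Nc_0-C/\Lambda>0$ for small $\e$. This proves (i).

For (ii), \eqref{ambient hess} gives $\bar\Delta V-\bar\nabla^2V(\nu,\nu)\le\cL V+C|\nu_H|^2V$. By \eqref{laplace} and the bounds just proved,
\[
\Delta_gV\le\cL V+(C-c\Lambda)|\nu_H|^2V\le0
\]
when $\e$ is small.

For (iii), we return to the original normalization of $t$. The function $\tau$ is proper on $M$, and $g\ge e^{2c_1\tau-2C_1}d\tau^2$. This gives completeness and the distance bound. On $\{\tau\le s\}$ with $s\ge1$, the metric $g$ is at most $Ce^{Cs}$ times the induced Euclidean metric. The Euclidean area of this set is at most $Cs^n$ by convexity. Hence its $g$-volume is at most $Ce^{Cs}$, and the volume growth is polynomial.
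\end{proof}

We can now carry out the two constructions.

\begin{proof}[Proof of Theorem \ref{main thm}(a)]
Take the functions \eqref{data} with $\kappa_0=\kappa/2$ and $R=R_0+1$. Call a function $L$ as above \emph{admissible} if $L(\tau)=\tau$ for $\tau\le3$ and $|L''|\le1$. By \eqref{basic},
\be\label{wall}
D(t+f)\cdot D\psi=\kappa L'+(k-a)\frac{|r\sigma|}{\sqrt{1+\sigma^2}}.
\ee
At a point of $\Omega'$, either $|\sigma|\ge1$, or $L\le1+\sqrt2<3$ and hence $L'=1$. So Lemma \ref{lem close} applies with the same $A$ and $\e$ for all admissible $L$. We fix these constants. It remains to choose $L$.

\medskip
\noindent{\it step 1. Cones with a long cross section.}

For a constant $b\ge4$, let
\[
\Sigma_b=\left\{(\sigma,\xi):\ \chi\big(\sqrt{1+\sigma^2}-b\big)+|\xi|^2=1\right\},
\]
with the metric $h_b$ induced by $e^{2T}d\sigma^2+\e^2e^{2W}|d\xi|^2$. Radial projection identifies this convex hypersurface with $S^{n-1}$, smoothly in $b$. The part of $M$ where $L\ge4$ is thereby identified with the product of a half line and $S^{n-1}$. There the coefficients of $e^{-2\tau}g$ are smooth functions of $L(\tau)$, $L'(\tau)$ and the point of $S^{n-1}$. Replacing $(L,L')$ by $(b,0)$ turns $g$ into
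\[
g_b=e^{2\tau}\left(e^{2T}d\tau^2+h_b\right).
\]
A function $v$ is $g_b$-harmonic exactly when
\be\label{cone eq}
v_{\tau\tau}+Nv_\tau=\mathcal A_bv,\qquad\mathcal A_b=-e^T\operatorname{div}_{h_b}\left(e^T\nabla\,\cdot\,\right).
\ee
The operator $\mathcal A_b$ is self-adjoint for the measure $dm_b=e^{-T}dV_{h_b}$.

Call a function \emph{invariant} if it is invariant under the action of $O(N+1)$ on $\xi$. The eigenvalues of $\mathcal A_b$ on invariant functions are simple. Indeed, two such eigenfunctions with the same eigenvalue solve one Sturm-Liouville equation along a meridian, and their weighted Wronskian is constant and tends to zero at a pole. Write these eigenvalues as
\[
\beta_j(\beta_j+N),\qquad0=\beta_1(b)<\beta_2(b)<\cdots,
\]
and set $\alpha_j=\frac12(\beta_j+\beta_{j+1})$. These numbers are continuous in $b$.

For a function $\varphi(\sigma)$ supported in $[2,b-2]$, the Rayleigh quotient of $\mathcal A_b$ is
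\[
\int\varphi'^2e^{-NR\sigma}d\sigma\Big/\int\varphi^2e^{-NR\sigma}d\sigma.
\]
By the min-max principle, $\beta_j^2\le\frac14N^2R^2+\left(\frac{j\pi}{b-4}\right)^2$ for $b>4$. Hence, for each fixed $j$,
\be\label{alpha}
\alpha_j(b)\le NR\quad\text{for all large }b.
\ee

\medskip
\noindent{\it step 2. A three circles inequality.}

When $L(s)\ge5$, put
\[
\|v\|_s^2=\int_{s-1}^s\int_{S^{n-1}}v^2\,dm_{L(\tau)}\,d\tau.
\]
Interior estimates on the slice $\{\tau=s-\frac12\}$, followed by the maximum principle, give constants $C_m\ge2$ independent of $L$ such that
\be\label{sup}
\sup_{\{\tau\le s-1/2\}}|v|\le C_m\|v\|_s
\ee
whenever $5\le L(s)\le m$ and $v$ is harmonic on $\{\tau<s\}\subset M$.

\begin{claim}
For any integers $j\ge1$ and $m\ge5$ there is a $\delta=\delta(j,m)>0$ with the following property. Suppose that $L$ is admissible, and that
\be\label{slow}
5\le L(s)\le m,\qquad|L'|+|L''|\le\delta\ \text{ on }[s-\delta^{-1},s+1].
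\ee
Then
\be\label{growth}
\|v\|_s\le e^{\alpha_j(L(s))}\|v\|_{s-1}
\ee
in each of the following cases.
\begin{enumerate}[label=(\arabic*)]
\item $v$ is invariant and harmonic on $\{\tau<s+1\}$, and $\|v\|_{s+1}\le e^{\alpha_j(L(s+1))}\|v\|_s$.
\item $v$ solves the Dirichlet problem on $\{\tau\le s\}$, with boundary values in the span of the first $j$ invariant eigenfunctions of $\mathcal A_{L(s)}$.
\end{enumerate}
\end{claim}

Suppose not, and take counterexamples with $\delta\to0$. Translate $s$ to $0$ and multiply the metrics by $e^{-2s}$. Along a subsequence, $L(s)\to b\in[5,m]$, and the metrics converge to $g_b$ in $C^1_{loc}$ on $(-\infty,1]\times S^{n-1}$. Write $\alpha=\alpha_j(b)$, and let $\varphi_i$ be the normalized invariant eigenfunctions of $\mathcal A_b$.

{\it Case 1:} Normalize $\|v\|_s=1$. By \eqref{sup} and interior estimates, a subsequence converges locally uniformly on $\{\tau<1\}$ to an invariant solution $v_\infty$ of \eqref{cone eq}, which is bounded on $\{\tau\le\frac12\}$. Using Fatou's lemma on the last slab, we get
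\[
\|v_\infty\|_0=1,\qquad\|v_\infty\|_1\le e^\alpha,\qquad\|v_\infty\|_{-1}\le e^{-\alpha}.
\]
Boundedness excludes the modes $e^{-(N+\beta_i)\tau}\varphi_i$, so $v_\infty=\sum c_ie^{\beta_i\tau}\varphi_i$. Thus $\|v_\infty\|_l^2=\sum a_ie^{2\beta_il}$ for $l=-1,0,1$, where $a_i\ge0$ and $\sum a_i=1$. The two inequalities above then give $\sum a_i\cosh2(\beta_i-\alpha)\le1$. This is impossible, since no $\beta_i$ equals $\alpha$.

{\it Case 2:} Normalize the boundary values in $L^2(dm_{L(s)})$. A subsequence of them converges smoothly to a nonzero function $\sum_{i\le j}c_i\varphi_i$. The solutions are uniformly bounded by the maximum principle. By boundary regularity they subconverge, locally uniformly on $\{\tau\le0\}$, to the bounded solution $v_\infty=\sum_{i\le j}c_ie^{\beta_i\tau}\varphi_i$. Hence $0<\|v_\infty\|_0\le e^{\beta_j}\|v_\infty\|_{-1}$. But the failure of \eqref{growth} gives $\|v_\infty\|_0\ge e^\alpha\|v_\infty\|_{-1}$, which contradicts $\alpha>\beta_j$. The claim is proved.

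\medskip
\noindent{\it step 3. Choice of $L$ and construction of harmonic functions.}

For integers $m\ge7$, choose a decreasing sequence $\delta_m>0$ with
\[
\delta_m\le\min\left\{\frac1m,\ \frac1{\ln C_m},\ \delta(1,m),\dots,\delta(m,m)\right\}.
\]
Take a smooth function $\Theta>0$ with $-1\le\Theta'\le0$, such that $\Theta=1$ on $(-\infty,3]$ and $\Theta\le\delta_m/2$ on $[m-2,\infty)$ for every $m\ge7$. Let $L$ solve $L'=\Theta(L)$, $L(0)=0$. Then $L$ is admissible, and $|L'|+|L''|\le\delta_m$ wherever $L\ge m-2$.

In particular, $L$ needs time at least $\delta_m^{-1}$ to pass from $m-2$ to $m-1$. So if $m-1\le L(s)\le m$, then \eqref{slow} holds with $\delta=\delta_m$, and $C_m\le e^s$. Furthermore $L(\tau)=o(\tau)$, and \eqref{basic} gives $t\ge\tau-aRL(\tau)\ge\tau/2-C$ on $\Omega$. By Lemma \ref{lem close}, the metric $g$ is complete, has polynomial volume growth and satisfies \eqref{goal}.

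Fix $j$. By \eqref{alpha} there is an integer $s_0$ such that $L(s)\ge\max\{j,6\}$ and $\alpha_j(L(s))\le NR$ for $s\ge s_0$. For an integer $i>s_0$, let $E_i$ be the $j$-dimensional space of solutions in case (2) of the claim with $s=i$. Its elements are invariant, by uniqueness for the Dirichlet problem. Starting from case (2) and applying case (1) repeatedly, we obtain \eqref{growth} for $s=i,i-1,\dots,s_0+1$. Thus, for these $s$,
\[
\|v\|_s\le e^{NR(s-s_0)}\|v\|_{s_0},\qquad v\in E_i.
\]
In particular, $\|\cdot\|_{s_0}$ is a norm on $E_i$. Choose an orthonormal basis for it and let $i\to\infty$. By \eqref{sup} and $C_m\le e^s$, a subsequence of these bases converges locally uniformly to $j$ harmonic functions on $M$. They are orthonormal for $\|\cdot\|_{s_0}$, and each satisfies
\[
|v|\le Ce^{(NR+1)\tau}\le C(1+\dist(O,\cdot))^{2NR+2}.
\]
The number $d=2NR+2$ does not depend on $j$. Therefore $\dim\cH_d(M)=\infty$.
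\end{proof}

\begin{proof}[Proof of Theorem \ref{main thm}(b)]
We first choose positive numbers
\[
\kappa_0<\kappa,\qquad\mu<\mu_1<\frac1a=\frac2{1+\kappa_0},\qquad q<2\sqrt\mu
\]
such that
\be\label{golden}
(1-\kappa_0\mu)^2<\kappa^2\left[(1-\mu)^2+q^2\right].
\ee
This is possible by continuity. Indeed, at the limiting values $\kappa_0=\kappa$, $\mu=\frac2{1+\kappa}$, $q=2\sqrt\mu$, inequality \eqref{golden} says $1-\kappa<\kappa(3+\kappa)$, that is, $\kappa>\sqrt5-2$.

Three large constants $R$, $y_0$ and $\sigma_0\ge3$ will be fixed below, in this order. We take $L(\tau)=\mu_1\tau/R$.

\medskip
\noindent{\it step 1. Changing the metric in a sector.}

Put $y=R(\sigma-\sigma_0)-\mu\tau$. Let $\zeta$ be a smooth function with $\zeta=0$ on $(-\infty,0]$, $\zeta'=1$ on $[y_0,\infty)$ and $0\le\zeta''\le2/y_0$. Starting from \eqref{data}, we replace $\ell$, $Q$ and $f$ by
\[
\ell+\Big(1-\frac qR\Big)\zeta(y),\qquad Q+\kappa_0\zeta(y),\qquad f-k\Big(1-\frac qR\Big)\zeta(y),
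\]
and set $t=(Q+\ell)/2$ as before. Nothing changes on $\{y\le0\}$, which contains $\Omega\cap\{\sigma\le3\}$. For $\sigma\ge2$ we still have $Df=-kD\ell$. Writing $s=\zeta'(y)\in[0,1]$, we get from \eqref{outer} that
\be\label{new gradients}
D\ell=\Big(1-\mu s+\frac{\mu qs}R,\ -R(1-s)-qs\Big),\qquad DQ=\big(1-\kappa_0\mu s,\ -\kappa_0R(1-s)\big).
\ee
Hence, with $C$ independent of $R$,
\[
\begin{aligned}
\kappa^2|D\ell|^2-|DQ|^2\ge{}&(\kappa^2-\kappa_0^2)R^2(1-s)^2\\
&+\left[\kappa^2(1-\mu s)^2+\kappa^2q^2s^2-(1-\kappa_0\mu s)^2\right]-\frac CR.
\end{aligned}
\]
The bracket is bounded, and by \eqref{golden} it is positive near $s=1$. So for large $R$ the right side is positive on $[0,1]$. By \eqref{criterion} and compactness, $P_1$ is uniformly positive on $\{\sigma\ge2\}$. On this set $|P-P_1|\le CR^2/y_0$. Taking $y_0$ large and using Lemma \ref{lem plane} for $\sigma\le2$, we get $P\ge cI$ on $\Omega$.

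By \eqref{new gradients}, $\pa_\sigma(\ell-t)=\frac12\pa_\sigma(\ell-Q)<0$ for $\sigma\ge2$. So $\ell\le t$ still holds on $\Omega$. For $R>q$ the change does not decrease $t$, and \eqref{basic} gives
\be\label{t lower}
t\ge(1-a\mu_1)\tau\quad\text{on }\Omega,\qquad 1-a\mu_1>0.
\ee

Next we check the last condition in \eqref{hyp}. For $\sigma\le2$, \eqref{wall} gives $D(t+f)\cdot D\psi\ge\kappa\mu_1/R$. For $\sigma\ge2$, the derivative $\pa_\tau(t+f)$ is bounded independently of $R$, while
\[
\pa_\sigma(t+f)=(k-a)R(1-s)+\Big(k-\frac12\Big)qs\ge\frac q2,\qquad\pa_\sigma\psi\ge\frac12,\qquad\pa_\tau\psi=-\frac{\mu_1}R.
\]
Hence $D(t+f)\cdot D\psi\ge q/8$ there when $R$ is large. All the hypotheses of Lemma \ref{lem close} are now verified.

\medskip
\noindent{\it step 2. Supersolutions.}

Let $p=(1-\mu+\mu q/R,-q)$ be the value of $D\ell$ at $s=1$. Let $e_-$ and $e_+$ be the unit vectors in the directions $(R,\mu)$ and $(R,\mu_1)$. For a unit vector $e$ on the short closed arc between them, put
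\[
\omega_e=\frac N2(|p|e-p),\qquad V_e(z)=\exp(\omega_e\cdot z).
\]
Then $|\omega_e|^2+Np\cdot\omega_e=0$. As $R\to\infty$ we have, uniformly in $e$,
\[
\omega_e\to\frac N2\left(\sqrt{(1-\mu)^2+q^2}+\mu-1,\ q\right).
\]
The first component of the limit lies in $(0,N\mu)$, because $0<q^2<4\mu$. Hence there is a $\beta\in(0,N)$ such that, for large $R$, both components of $\omega_e$ are positive and
\be\label{omega1}
\omega_e\cdot(1,\mu/R)\le N\mu-\beta,\qquad\omega_e\cdot(0,1)\le NR-1,
\ee
\be\label{omega2}
\omega_e\cdot Dy>0,\qquad\omega_e\cdot D\psi\ge\frac{Nq}8\ \text{ for }\sigma\ge2.
\ee
This completes the conditions on $R$. For $\sigma\ge2$ we have $D\ell=p-(1-s)(1-q/R)Dy$, and so
\be\label{LV}
\cL V_e=-N(1-s)\Big(1-\frac qR\Big)(\omega_e\cdot Dy)V_e\le0,
\ee
with equality where $y\ge y_0$.

Now choose a smooth nondecreasing function $\varphi$ with $\varphi=0$ for $\sigma\le0$ and $\varphi=\exp(NR\sigma)$ for $\sigma\ge2$. Let
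\[
U=\exp(-\beta\tau)\,(K+\varphi(\sigma)).
\]
On $\{y\le0\}$ we have
\[
\cL U=\exp(-\beta\tau)\left[\varphi''+Nr\varphi'-\beta(N-\beta)(K+\varphi)\right].
\]
Since $\varphi''+Nr\varphi'$ vanishes outside $[0,2]$, we can fix $K>0$ so that $\cL U\le0$ there. Moreover, $DU\cdot D\psi\ge(\beta\mu_1/R)U$ everywhere.

Put $K_1=K+\varphi(2)+1$. Then $U<K_1\le K_1V_e$ on $\Omega\cap\{\sigma=2\}$. On $\Omega\cap\{y=0\}$ we have $\sigma=\sigma_0+\mu\tau/R$, and \eqref{omega1} gives $\ln U-\ln V_e\ge\sigma_0$. We fix $\sigma_0>\ln K_1$, so that $U>K_1V_e$ there. Define on $\Omega$
\[
\overline V_e=
\begin{cases}
U,&\sigma\le2,\\
\min\{U,K_1V_e\},&\sigma\ge2,\ y\le0,\\
K_1V_e,&y\ge0.
\end{cases}
\]

We apply Lemma \ref{lem close} with $c_0$ so small and $C_0$ so large that part (ii) covers $U$ on $\{y<0\}$ and every $V_e$ on $\{\sigma>2\}$. This is possible by \eqref{omega2} and \eqref{LV}. In view of \eqref{t lower}, we obtain a complete metric of polynomial volume growth on $M\cong\R^n$ which satisfies \eqref{goal}. The function $\overline V_e$ equals $U$ near $\{\sigma=2\}$ and equals $K_1V_e$ near $\{y=0\}$. Therefore it is continuous and superharmonic on all of $M$.

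\medskip
\noindent{\it step 3. Subsolutions and conclusion.}

Along a ray whose direction is strictly between $e_-$ and $e_+$, we have $y\to\infty$ and $\psi\to-\infty$. So there is a point $z_0$ with $y(z_0)>y_0$ and $\psi(z_0)<-1$. In the directions $e_\pm$, the function $y$ is nondecreasing and $\psi$ is nonincreasing. Thus the closed sector
\[
\Gamma=\{z_0+s_-e_-+s_+e_+:\ s_\pm\ge0\}
\]
lies in $\{y>y_0,\ \psi<-1\}$. By \eqref{LV}, every $V_e$ is harmonic on $M$ over this open set.

For $e$ strictly between $e_-$ and $e_+$, define
\[
\underline V_e(z)=V_e(z_0)\max\left\{0,\ V_e(z-z_0)-V_{e_-}(z-z_0)-V_{e_+}(z-z_0)\right\}.
\]
Where $\underline V_e>0$ we have $e\cdot(z-z_0)>e_\pm\cdot(z-z_0)$. So $z-z_0$ lies between the bisector of $e_-,e$ and the bisector of $e,e_+$, and the support of $\underline V_e$ is contained in $\Gamma$. It follows that $\underline V_e$ is subharmonic on $M$, and that $0\le\underline V_e\le\overline V_e$.

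Solve the Dirichlet problem with boundary values $\underline V_e$ on a smooth exhaustion of $M$. By the maximum principle, the solutions lie between $\underline V_e$ and $\overline V_e$. A subsequence converges to a harmonic function $v_e$ on $M$ with
\[
\underline V_e\le v_e\le\overline V_e.
\]
On $\Omega$ we have $\overline V_e\le C\exp(C\tau)$ with $C$ independent of $e$. By Lemma \ref{lem close}(iii), all the functions $v_e$ belong to a single space $\cH_d(M)$.

Finally, for $e'\ne e$ we have $(\omega_{e'}-\omega_e)\cdot e=\frac N2|p|(e'\cdot e-1)<0$. Hence, as $z\to\infty$ along the ray from $z_0$ with direction $e$,
\[
\liminf\frac{v_e}{V_e}\ge1,\qquad\frac{v_{e'}}{V_e}\to0\quad\text{for }e'\ne e.
\]
Thus the uncountably many functions $v_e$ are linearly independent. Each is nonnegative and not identically zero, hence positive by the strong maximum principle.
\end{proof}

\begin{remark}\label{rmk}
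For any smooth function $h$, the weighted manifold $(M,e^{2h}g,e^{2h}dV)$ has the same harmonic functions as $(M,g)$. So for the manifolds in Theorem \ref{main thm}(b), no choice of $h$ gives a complete space with a scale invariant elliptic Harnack inequality. In particular, no choice gives a complete space with nonnegative Bakry-\'Emery Ricci curvature of finite dimension, in contrast with the case $\gamma<\frac1{n-2}$ of \cite{CMT} and \cite{CMMR}.

The assumption $N\ge2$ is used in both Lemma \ref{lem plane} and Lemma \ref{lem close}. When $n=3$, the constant $\frac2{n-2}$ of the local model equals $\frac4{n-1}$, so this model gives nothing in the range \eqref{range}.
\end{remark}

\end{document}
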